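\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\veta}{\boldsymbol{\eta}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\diag}{diag}

\title{Differential transcendence of generating functions\\ for consecutive patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

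\begin{document}
\maketitle

\begin{abstract}
For several families of consecutive patterns $\sigma\in\Sym_m$, the Goulden--Jackson cluster method yields a differential equation for the exponential generating function $P_\sigma(u,z)$ counting permutations by occurrences of $\sigma$. We prove that such equations are exceptional. If the first and last letters of $\sigma$ differ from $1$ and $m$ and are not consecutive integers, then $P_\sigma(u,z)$ satisfies no algebraic differential equation in $z$. This covers all but a fraction $O(1/m)$ of the patterns of length $m$. For non-overlapping patterns the condition is both necessary and sufficient, and the conclusion already holds for the series $P_\sigma(0,z)$ counting $\sigma$-avoiding permutations. We also classify the patterns of length four, and we prove a strong form of a conjecture of Beaton, Conway, and Guttmann for the pattern $2143$.
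\end{abstract}
\textbf{\small Keywords: }{\small consecutive pattern, cluster, D-finite series, differential transcendence, Stokes phenomenon}

\section{Introduction}

Write $\Sym_n$ for the set of permutations $\pi=\pi_1\pi_2\cdots\pi_n$ of $\{1,2,\dots,n\}$. An \textit{occurrence} of the \textit{consecutive pattern} $\sigma\in\Sym_m$ in $\pi$ is a factor $\pi_i\pi_{i+1}\cdots\pi_{i+m-1}$ whose letters are in the same relative order as those of $\sigma$. With $\occ_\sigma(\pi)$ denoting the number of occurrences, define
\[
P_\sigma(u,z)\coloneqq\sum_{n=0}^\infty\sum_{\pi\in\Sym_n}u^{\occ_\sigma(\pi)}\frac{z^n}{n!}
\qquad\text{and}\qquad
\omega_\sigma(u,z)\coloneqq\frac1{P_\sigma(u,z)}.
\]
Thus $P_\sigma(0,z)$ counts the permutations that \textit{avoid} $\sigma$. A pattern of length at least $3$ is \textit{non-overlapping} if two of its occurrences never share more than one letter.

A series $F$ in $z$, possibly depending on parameters such as $u$, is \textit{D-algebraic} if $Q(F,F',\dots,F^{(k)})=0$ for a nonzero polynomial $Q$ whose coefficients are polynomials in $z$ and the parameters. Here derivatives are taken with respect to $z$, and we abbreviate the equation to $Q(F)=0$. If $Q$ can be chosen linear, then $F$ is \textit{D-finite}. If there is no such $Q$ at all, then $F$ is \textit{D-transcendental}. We use the same terms for analytic functions. D-algebraicity is preserved by field operations and by algebraic changes of variable.

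Elizalde and Noy \cite{EN03} began the systematic study of consecutive patterns by finding linear differential equations for $\omega_\sigma$ in two infinite families. They later obtained further equations \cite{EN12} by means of the Goulden--Jackson cluster method \cite{GJ}. In some of these cases the clusters are tractable enough to be counted by additional statistics, as Elizalde, Troyka, and Zhuang \cite{ETZ} did for $2134\cdots m$. A basic question, discussed in Elizalde's survey \cite[Section 4.4]{Survey}, is what kind of function $P_\sigma$ is for an arbitrary pattern.

Few negative results are known. Elizalde and Noy \cite{EN12} conjectured that $\omega_{1423}(0,z)$ is not D-finite. Beaton, Conway, and Guttmann \cite{BCG} proved this, together with its analogue for $1m23\cdots(m-1)$. They conjectured the same for the unsolved patterns of lengths four and five, for which they also searched without success for algebraic differential equations. Di Vizio, Fernandes, and Mishna \cite{DFM} showed that an \textit{ordinary} generating function attached to $1423$ is D-transcendental. This property need not pass to exponential generating functions, as the Bell numbers show \cite{Klazar}. To our knowledge, $P_\sigma$ was not known to be D-transcendental for any pattern $\sigma$. The goal of this paper is to show that it is so for almost all of them.

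\subsection{Generic patterns and main results}

Call $\sigma\in\Sym_m$ \textit{generic} if
\[
\sigma_1,\sigma_m\notin\{1,m\}\qquad\text{and}\qquad|\sigma_1-\sigma_m|\ge2.
\]
For example, $21534$ is generic, whereas $2134\cdots m$ and $2143$ are not. For $m\ge3$, the proportion of generic patterns in $\Sym_m$ is $\frac{(m-3)(m-4)}{m(m-1)}$, which tends to $1$.

\begin{thm}[Generic patterns]\label{t-main}
If $\sigma$ is generic, then $P_\sigma(u,z)$ is D-transcendental.
\end{thm}

For non-overlapping patterns we obtain a complete classification, which includes avoidance.

\begin{thm}[Non-overlapping patterns]\label{t-nonover}
Let $\sigma$ be non-overlapping and let $u_0\in\CC\setminus\{1\}$. If $\sigma$ is generic, then $P_\sigma(u_0,z)$ is D-transcendental. Otherwise, $\omega_\sigma(u_0,z)$ and $\omega_\sigma(u,z)$ are D-finite.
\end{thm}

B\'ona \cite{Bona} showed that the proportion of non-overlapping patterns tends to $0.364\ldots$, so $P_\sigma(0,z)$ is D-transcendental for more than $36\%$ of all long patterns. The pattern $21534$ is a shortest example covered by Theorem \ref{t-nonover}. For $m\ge5$, every non-generic pair $(\sigma_1,\sigma_m)$ is attained by a non-overlapping or monotone pattern \cite[Section 3]{DE}, and monotone patterns were solved in \cite{EN03}. Hence no weaker condition on the end letters would suffice in Theorem \ref{t-main}.

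No pattern of length four is generic, but these can be classified as well.

\begin{thm}[Patterns of length four]\label{t-four}
Let $\sigma\in\Sym_4$. Then $P_\sigma(u,z)$ is D-transcendental if and only if $\sigma$ is one of $1423$, $2143$, and $2413$, up to reversal and complementation. Moreover, $P_{1423}(0,z)$ and $P_{2143}(0,z)$ are D-transcendental.
\end{thm}

In particular, the conjecture of \cite{BCG} holds for $2143$ and for $21534$.

\subsection{Outline}

In Section \ref{s-crit}, we prove a criterion for D-transcendence which uses only a functional equation and upper bounds on growth. In Section \ref{s-ode}, we apply it to an integral built from the equation $y^{(d)}=\lambda x^p(1-x)^ry$. This is the heart of the paper. In Section \ref{s-cluster}, the cluster method converts that result into Theorems \ref{t-main} and \ref{t-nonover}. Section \ref{s-four} proves Theorem \ref{t-four}, and Section \ref{s-future} records what remains open.

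\section{A criterion for differential transcendence}\label{s-crit}

\subsection{Functions of subexponential growth}

The variable $s$ ranges over the Riemann surface of the logarithm, and $\theta\coloneqq\arg s$. A function \textit{on} an open interval $I$ means a function on the sector $\theta\in I$. For $c\in\CC$, we write $F\preceq e^{cs}$ on $I$ if
\[
|F(s)|\le\exp(\Re(cs)+o(|s|))\qquad(s\to\infty),
\]
uniformly for $\theta$ in compact subsets of $I$. Let $\OO(I)$ be the set of holomorphic functions $F\preceq1$ on $I$. This is an integral domain containing $\CC[s]$, and it is closed under differentiation by Cauchy's estimates. A function is \textit{exponentially small} on a set if it is $O(e^{-c|s|})$ as $s\to\infty$ in that set, for some $c>0$.

\begin{lem}\label{l-pl}
Let $I$ have length greater than $\pi$.
\begin{enumerate}
\item[\normalfont(a)] If $F\in\OO(I)$ is exponentially small on one ray, then $F=0$.
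\item[\normalfont(b)] Let $F=\sum_{k=1}^ne^{c_ks}F_k$, where $n\ge1$, the $c_k$ are distinct, and the $F_k\in\OO(I)$ are nonzero. Then $F\ne0$. If $|F(s)|\le e^{\tau|s|+o(|s|)}$, then $\Re(c_ke^{\ii\theta})\le\tau$ for all $k$ and all $\theta\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
The indicator $\limsup_{R\to\infty}R^{-1}\log|F(Re^{\ii\theta})|$ is trigonometrically convex \cite[Section 5.7]{Titchmarsh}. In (a) it is nonpositive on $I$ and negative at one point, so it is negative throughout $I$. Hence $F$ is exponentially small on the boundary of a closed half-plane in which it has exponential type. By Carlson's theorem \cite[Section 5.8]{Titchmarsh}, such a function vanishes.

In (b), for $\theta$ outside a discrete set a single index $k$ maximizes $\Re(c_ke^{\ii\theta})$. If $F=0$, or if this maximum exceeds $\tau$, then $F_k$ is exponentially small on the corresponding ray. This contradicts (a).
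\end{proof}

\subsection{The criterion}

Given a differential polynomial $Q$, we write $\tilde Q(U,V)\coloneqq V^nQ(U/V)$, where $n$ is chosen large enough that $\tilde Q$ is a differential polynomial in $U$ and $V$.

\begin{thm}\label{t-crit}
Let $I$ and $J$ be intersecting open intervals of length greater than $\pi$. Let $G\in\OO(I)$ and $G^*\in\OO(J)$, and let $\Delta,N\in\OO(I\cup J)$ be nonzero. Suppose that
\begin{equation}\label{e-reflect}
GG^*=\Delta+e^{\gamma s}N
\end{equation}
on $I\cap J$, and that $e^{\gamma s}$ is exponentially small on some ray with $\theta\in I\cap J$. Then $Q(G)\ne0$ for every nonzero differential polynomial $Q$ with coefficients in $\OO(I\cup J)$.
\end{thm}

For $G=\sqrt{2\pi}\,s^{s-1/2}e^{-s}/\Gamma(s)$ and $G^*(s)=G(e^{-\ii\pi}s)$, the reflection formula reads $GG^*=1-e^{2\pi\ii s}$, and we recover H\"older's theorem \cite{Holder} on the gamma function. The proof is guided by a principle from the work of \'Ecalle and Ramis: Stokes jumps and rescalings of exponentials both preserve differential equations. See \cite[Chapters 7--8]{vdPS}, and see \cite{RSS} for another use of Stokes jumps to prove transcendence.

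\begin{proof}
Let $Y\coloneqq e^{\gamma s}N/\Delta$, which is nonconstant by Lemma \ref{l-pl} (b). For $\kappa\in\CC$, let $\Lambda_\kappa\coloneqq\Delta+\kappa e^{\gamma s}N=\Delta(1+\kappa Y)$. We claim that, for $Q$ with coefficients in $\OO(I\cup J)[e^{\gamma s}]$,
\begin{equation}\label{e-claim}
Q(G)=0\quad\Longrightarrow\quad Q\bigl(G/(1+\kappa Y)\bigr)=0\text{ for all }\kappa\in\CC.
\end{equation}
By Lemma \ref{l-pl} (b) we may treat each power of $e^{\gamma s}$ in $Q$ separately, so assume that $Q$ has coefficients in $\OO(I\cup J)$. Expanding in $\kappa$ gives a finite sum
\[
\tilde Q(\Delta G,\Lambda_\kappa)=\sum_{k\ge0}\kappa^ke^{k\gamma s}A_k,\qquad A_k\in\OO(I),\qquad A_0=\Delta^nQ(G)=0.
\]
Let $A\coloneqq\tilde Q(\Delta,G^*)\in\OO(J)$. Since $\Lambda_1=GG^*$, we have
\[
\Lambda_1^nA=(G^*)^n\,\tilde Q(\Delta G,\Lambda_1)=(G^*)^n\sum_{k\ge1}e^{k\gamma s}A_k.
\]
On the given ray the right-hand side is exponentially small, and so is $\Lambda_1^n-\Delta^n$. Hence $\Delta^nA\in\OO(J)$ is exponentially small there, and $A=0$ by Lemma \ref{l-pl} (a). We have $G^*\ne0$ because $\Lambda_1\ne0$, so $\sum_ke^{k\gamma s}A_k=0$. By Lemma \ref{l-pl} (b), every $A_k$ vanishes. This proves \eqref{e-claim}.

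Now suppose that $Q\ne0$ and $Q(G)=0$. We may apply \eqref{e-claim} again to the differential polynomial $U\mapsto\tilde Q(\Delta U,\Lambda_\kappa)$, and so on. It follows that $Q(G/W(Y))=0$ for every polynomial $W$ with $W(0)=1$. Choose a point $s_0$ at which $G$, $Y$, $Y'$, and some coefficient of $Q$ are finite and nonzero. By Hermite interpolation, any finite number of derivatives of $W$ at $Y(s_0)\ne0$ can be prescribed. So the value of $G/W(Y)$ at $s_0$ can be any nonzero number, and finitely many of its derivatives there can be arbitrary. Thus $Q$, with its coefficients evaluated at $s_0$, vanishes on a dense set, a contradiction.
\end{proof}

\begin{cor}\label{c-crit}
In the setting of Theorem \ref{t-crit}, let $H\in\OO(I\cup J)$ be nonzero and let $I_0\subseteq I$ be a nonempty open interval. If $F\in\OO(I_0)$ and $GF-H$ is exponentially small on $I_0$, then $F$ is D-transcendental.
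\end{cor}

\begin{proof}
Suppose that $Q(F)=0$, where $Q\ne0$ has coefficients in $\CC[s]$. Then $\tilde Q(GF,G)=0$. By Cauchy's estimates, $\tilde Q(H,G)$ is exponentially small on a ray. It belongs to $\OO(I)$, so it vanishes. The substitution $V\mapsto H/V$ is invertible, so $\tilde Q(H,V)$ is a nonzero differential polynomial in $V$. This contradicts Theorem \ref{t-crit}.
\end{proof}

\section{The cluster integral}\label{s-ode}

Given integers $p,r\ge0$ and $d\ge1$, let $M\coloneqq p+d+r$ and $w(x)\coloneqq x^p(1-x)^r$. Let $K_\lambda(\cdot,x)$ be the solution of $y^{(d)}=\lambda wy$ for which $(y,y',\dots,y^{(d-1)})$ equals $(0,\dots,0,1)$ at the point $x$. Define the entire function
\[
\Phi(\lambda)\coloneqq\iint_{0\le x\le x'\le1}x^p\,K_\lambda(x',x)\,(1-x')^r\,dx\,dx'.
\]

\begin{thm}\label{t-phi}
If $p,r\ge1$ and $d\ge2$, then $\Phi$ is D-transcendental.
\end{thm}

We assume these inequalities throughout the section. Put $\lambda=s^d$ and
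\[
\delta\coloneqq\pi/d,\qquad\zeta\coloneqq e^{2\ii\delta},\qquad I\coloneqq(-\pi-\delta,0),\qquad J\coloneqq(-\pi-2\delta,-\delta).
\]
All functions of $s$ will be defined on $I\cup J$. We shall build the data of Corollary \ref{c-crit} from solutions of the two adjoint equations
\begin{equation}\label{e-ode}
y^{(d)}=s^dwy\qquad\text{and}\qquad(-1)^d\eta^{(d)}=s^dw\eta .
\end{equation}
Their solutions are entire in $x$, and $[\eta,y]\coloneqq\sum_{l=0}^{d-1}(-1)^l\eta^{(l)}y^{(d-1-l)}$ does not depend on $x$. Boldface denotes the vector of derivatives, as in $\veta=(\eta,\eta',\dots,\eta^{(d-1)})$.

\subsection{Paths to infinity}

Let $\HH$ be the open upper half-plane. On $\HH$, and by continuity on its closure, define
\[
v(x)\coloneqq x^{p/d}(1-x)^{r/d},\qquad\xi(x)\coloneqq\int_0^xv,\qquad L\coloneqq\xi(1)>0,
\]
using principal powers. As $x\to\infty$ we have $\xi\sim\frac dMe^{-\ii r\delta}x^{M/d}$ and $xv/\xi\to M/d$. For $\varphi\in(-\delta,\pi+\delta)$, a \textit{$\varphi$-path} is a curve $x(\tau)$, $\tau\ge0$, in $\HH$ such that
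\[
\xi(x(\tau))=\xi(x(0))+\tau e^{\ii\varphi}\qquad\text{and}\qquad\lim_{\tau\to\infty}\arg x(\tau)=\frac{d\varphi+r\pi}M.
\]

\begin{lem}\label{l-path}
Let $\varphi\in(-\delta,\pi+\delta)$. There are $\varphi$-paths starting arbitrarily close to $0$ if $\varphi>0$, to $1$ if $\varphi<\pi$, and to any point of $[0,1]$ if $0<\varphi<\pi$.
\end{lem}

\begin{proof}
Let $\alpha=\arg x$ and $\beta=-\arg(1-x)$. These are two angles of the triangle with vertices $0,1,x$, so $\alpha+\beta<\pi$. The flow $\dot x=e^{\ii\varphi}/v(x)$ has direction $\vartheta=\varphi-(p\alpha-r\beta)/d$. The signs of $\dot\alpha$ and $\dot\beta$ are those of $\sin(\vartheta-\alpha)$ and $\sin(\pi-\beta-\vartheta)$, so both angles increase in the region
\begin{equation}\label{e-region}
\alpha<\vartheta<\pi-\beta .
\end{equation}
Where $\vartheta=\alpha$, we have $\dot\alpha=0<\dot\beta$, so $\vartheta-\alpha$ has positive derivative. Where $\vartheta=\pi-\beta$, we have $\dot\beta=0<\dot\alpha$, so $\pi-\beta-\vartheta$ has positive derivative. Therefore an orbit that starts in \eqref{e-region} stays there. It also stays in the closed wedge $\{\alpha\ge\alpha(0),\ \beta\ge\beta(0)\}\subset\HH$, on which $1/v$ is bounded, so it exists for all time. Since $\xi\to\infty$, we have $x\to\infty$ and $\alpha+\beta\to\pi$. Hence $\vartheta-\alpha\to0$, which gives $\alpha\to(d\varphi+r\pi)/M$.

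It remains to find starting points satisfying \eqref{e-region}. If $0<\varphi<\pi$, all points of $\HH$ near a given point of $(0,1)$ qualify. Near $0$, take $\alpha$ slightly less than $d\varphi/(d+p)$, which lies in $(0,\pi)$ when $\varphi>0$. Near $1$, take $\beta$ slightly less than $d(\pi-\varphi)/(d+r)$, which lies in $(0,\pi)$ when $\varphi<\pi$.
\end{proof}

\subsection{Recessive solutions}

We next construct the solutions that decay fastest along these paths. Such solutions go back to Sibuya \cite{Sibuya}, and the construction is Levinson's method \cite{Eastham}. We give the details because we need uniformity in $s$. With Section \ref{s-2143} in mind, consider any system
\begin{equation}\label{e-system}
\frac{dZ}{d\xi}=(-sC+qD)Z,\qquad D=CB-BC,
\end{equation}
on $\HH$. Here $C$ is a constant normal matrix, $B$ is a matrix holomorphic in $s$ with $B=O(|s|^{1/3})$ as $s\to\infty$, and $q$ is a holomorphic function of $x$ with $|q|^2+|dq/d\xi|=O(|\xi|^{-4/3})$ as $x\to\infty$.

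Let $C\mathbf e=\mu\mathbf e$ and $\theta_0\in[-2\delta,0]$. Assume that $\mu$ maximizes $\Re(e^{\ii\vartheta}\nu)$ over the eigenvalues $\nu$ of $C$ whenever $|\vartheta-\theta_0|\le\delta$. Call $\varphi\in(-\delta,\pi+\delta)$, and any $\varphi$-path, \textit{admissible} for $s$ if $|\varphi+\theta-\theta_0|\le\delta$, and \textit{strictly admissible} if the inequality is strict. For $\theta\in I\cup J$, the direction $\varphi=-\theta-\delta$ is admissible, and strictly admissible directions exist.

\begin{lem}\label{l-rec}
There is a solution $Z$ of \eqref{e-system}, holomorphic in $s$ on $I\cup J$, such that $e^{\mu s\xi}Z\to\mathbf e$ along every admissible path. This limit along a single admissible path determines $Z$. On any fixed path, $e^{\mu s\xi}Z$ is bounded, uniformly over all large $s$ for which the path is admissible.
\end{lem}

\begin{proof}
Let $T=\mathrm{Id}+qB/s$, which is invertible for large $x$, and write $Z=e^{-\mu s\xi}TV$. Then \eqref{e-system} becomes
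\[
\frac{dV}{d\xi}=\bigl(s(\mu-C)+E\bigr)V,\qquad E=s^{-1}T^{-1}\Bigl(q^2DB-\frac{dq}{d\xi}B\Bigr).
\]
If $\xi'$ comes after $\xi$ on an admissible path, then $\|e^{s(\mu-C)(\xi-\xi')}\|\le1$, because $C$ is normal. Also, $E$ is integrable on a tail of the path. By variation of constants, the solutions with $V\to\mathbf e$ are exactly the bounded solutions of
\begin{equation}\label{e-volterra}
V(\xi)=\mathbf e-\int_\xi^{\xi+\infty e^{\ii\varphi}}e^{s(\mu-C)(\xi-\xi')}E(\xi')V(\xi')\,d\xi'.
\end{equation}
Iteration shows that there is exactly one, and that $|V|\le|\mathbf e|\exp\int\|E\|$. Using a strictly admissible path shows that it is holomorphic in $s$.

We check that it does not depend on the path. Let $-\delta<\varphi_1<\varphi_2<\pi+\delta$ with $\varphi_2-\varphi_1<\pi/2$. By the asymptotics of $\xi$, for large $R$ it has an inverse on $\Omega=\{|\xi|>R,\ \varphi_1<\arg\xi<\varphi_2\}$ whose image contains a tail of every $\varphi$-path with $\varphi_1<\varphi<\varphi_2$. The set $\Omega$ is stable under translation in these directions. By Cauchy's theorem, the iterates of \eqref{e-volterra} are bounded holomorphic functions on $\Omega$ which are the same for all admissible $\varphi\in(\varphi_1,\varphi_2)$. Since the admissible directions form an interval, they all give the same $Z$.

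Finally, on the whole of a fixed path we have $T\to\mathrm{Id}$ uniformly and $\int\|E\|\to0$ as $s\to\infty$. This gives the last statement.
\end{proof}

The second equation in \eqref{e-ode} takes the form \eqref{e-system} if we put
\[
Z_l=v^{(d-1)/2}(-sv)^{-l}\eta^{(l)}\qquad(0\le l<d).
\]
Indeed, $C$ is the cyclic shift $(CZ)_l=Z_{l+1\bmod d}$, while $D=\diag(\frac{d-1}2-l)$ and $q=v'/v^2$. Since $D$ is diagonal with trace $0$, we can take $B=C^{-1}B_1$ with $B_1$ constant and diagonal. As $x\to\infty$,
\begin{equation}\label{e-q}
\xi q\to\frac{p+r}M\qquad\text{and}\qquad\xi^2\frac{dq}{d\xi}\to-\frac{p+r}M.
\end{equation}
For $j=0,1$, let $\eta_j$ be the solution given by Lemma \ref{l-rec} with $\mu=\zeta^j$, $\mathbf e=(\zeta^{jl})_l$, and $\theta_0=-2j\delta$. Along strictly admissible paths $\eta_0$ decays exponentially, because $\delta\le\pi/2$. We may therefore define the holomorphic function
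\[
f(s)\coloneqq\int_0^\infty x^p\eta_0\,dx,
\]
where the contour ends with such a path. By Cauchy's theorem, the choice of path does not matter.

\begin{lem}\label{l-bounds}
The following estimates hold.
\begin{enumerate}
\item[\normalfont(a)] Uniformly for $x\in[0,1]$, we have $\veta_0\preceq e^{-s\xi(x)}$ on $I$, $\veta_1\preceq e^{-\zeta s\xi(x)}$ on $J$, and $\veta_0\wedge\veta_1\preceq e^{-(1+\zeta)s\xi(x)}$ on $I\cup J$.
\item[\normalfont(b)] We have $\veta_0(0)\preceq1$ and $\veta_1(1)\preceq e^{-\zeta Ls}$ on $I\cup J$.
\item[\normalfont(c)] We have $f\preceq1$ on $I\cup J$, and $\int_1^\infty x^p\eta_0\,dx\preceq e^{-Ls}$ on $I$.
\end{enumerate}
\end{lem}

\begin{proof}
The exterior square of \eqref{e-system} is again of the form \eqref{e-system}, with a normal matrix whose eigenvalues are $\zeta^i+\zeta^j$ for $0\le i<j<d$. Lemma \ref{l-rec} applies to it with $\mu=1+\zeta$ and $\theta_0=-\delta$. The direction $-\theta-\delta$ is admissible for all three values of $\theta_0$. By uniqueness, the resulting solution is the exterior product of the vectors $Z$ belonging to $\eta_0$ and $\eta_1$.

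There is a strictly admissible $\varphi\in(0,\pi)$ whenever $-\pi-\delta<\theta-\theta_0<\delta$, and this covers the three cases of (a). For every $\theta\in I\cup J$, there is a strictly admissible $\varphi>0$ when $\theta_0=0$, and a strictly admissible $\varphi<\pi$ when $\theta_0=-2\delta$. In each case of (a) and (b), Lemma \ref{l-path} thus provides a path which starts within any prescribed distance $\eps$ of the point in question and which remains admissible for nearby $\theta$. Lemma \ref{l-rec} gives the bound at the starting point, up to a power of $|s|$.

For bounded $x$, the vector $(s^{-l}\eta^{(l)})_l$ satisfies a linear system whose matrix is $O(|s|)$. Moving a distance $\eps$ therefore costs a factor $e^{O(\eps|s|)}$, and the same is true for exterior products. Letting $\eps\to0$ proves (a) and (b). Uniformity in $x$ follows by using finitely many starting points for each $\eps$. For (c), integrate along the short segment from $0$ or $1$ to the starting point and then along the path, on which $|\eta_0|=O(|v|^{(1-d)/2}|e^{-s\xi}|)$.
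\end{proof}

\subsection{The functional equation}

Let $\tilde\eta_j$ and $\tilde f$ be defined like $\eta_j$ and $f$, with $p$ and $r$ interchanged. Then $y_j(x)\coloneqq\tilde\eta_j(1-x)$ solves the first equation in \eqref{e-ode}. On $[0,1]$ it satisfies Lemma \ref{l-bounds} with $\xi$ replaced by $L-\xi$ and the endpoints exchanged. Let $G_{ij}\coloneqq[\eta_i,y_j]$, and define
\begin{equation}\label{e-data}
\begin{gathered}
G\coloneqq e^{Ls}G_{00},\qquad G^*\coloneqq e^{\zeta Ls}G_{11},\qquad H\coloneqq f\tilde f,\qquad\gamma\coloneqq(1-\zeta)L,\\
\Delta\coloneqq e^{(1+\zeta)Ls}(G_{00}G_{11}-G_{01}G_{10}),\qquad N\coloneqq e^{2\zeta Ls}G_{01}G_{10}.
\end{gathered}
\end{equation}
Then \eqref{e-reflect} holds, and $\gamma s$ is negative on the ray $\theta=-\pi/2-\delta\in I\cap J$. Quadratic relations of this kind among Stokes multipliers are well known; see \cite{Sibuya,Suzuki}.

\begin{prop}\label{p-member}
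We have $G\in\OO(I)$, $G^*\in\OO(J)$, and $\Delta,N,H\in\OO(I\cup J)$.
\end{prop}

\begin{proof}
For $G$, $G^*$, and $\Delta$, use Lemma \ref{l-bounds} (a), noting that $\det(G_{ij})$ is a bilinear form in $\veta_0\wedge\veta_1$ and $\mathbf y_0\wedge\mathbf y_1$. Evaluating $G_{01}$ at $x=0$ and $G_{10}$ at $x=1$, part (b) shows that both are $\preceq e^{-\zeta Ls}$ on $I\cup J$. Part (c) handles $H$.
\end{proof}

\begin{prop}\label{p-compare}
Let $I_0=(-\delta/2,-\delta/4)$ and $F(s)=e^{-Ls}\Phi(s^d)$. Then $F\in\OO(I_0)$, and $GF-H$ is exponentially small on $I_0$.
\end{prop}

\begin{proof}
Choose $c>0$ such that $\Re s\ge c|s|$ and $\Re(\zeta^js)\le\Re s-c|s|$ on $I_0$ for $0<j<d$. For $0\le x\le x'\le1$, let $\ell=\xi(x')-\xi(x)$, and let $U$ be the matrix taking $\mathbf y(x)$ to $\mathbf y(x')$ for all solutions $y$. Uniformly in $x$ and $x'$,
\begin{equation}\label{e-prop}
\|U\|\le e^{\ell\Re s+o(|s|)}\qquad\text{and}\qquad\|{\textstyle\bigwedge^2}U\|\le e^{\ell(2\Re s-c|s|)+o(|s|)}.
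\end{equation}
Indeed, on $[\eps,1-\eps]$ the vector $((sv)^{-l}y^{(l)})_l$ satisfies a system with matrix $svC+O(1)$, so Gronwall's inequality applies. The two end intervals cost a factor $e^{O(\eps|s|)}$ as before. The first bound in \eqref{e-prop} gives $F\in\OO(I_0)$.

Let $k=K_\lambda(\cdot,x)$, so that $[\eta_0,k]=\eta_0(x)$. Then
\[
G_{00}K_\lambda(x',x)-\eta_0(x)y_0(x')=\det\begin{pmatrix}k(x')&y_0(x')\\ {[\eta_0,k]}&[\eta_0,y_0]\end{pmatrix}.
\]
Evaluating the brackets at $x'$ bounds this by a constant times
\[
|\veta_0(x')|\,\|{\textstyle\bigwedge^2}U\|\,|\mathbf y_0(x)|\le e^{-(L-\ell)\Re s-c\ell|s|+o(|s|)}\le e^{-cL|s|+o(|s|)}.
\]
If instead $0\le x'\le x\le1$, then $\eta_0(x)y_0(x')\preceq e^{-Ls}$ on $I_0$ by Lemma \ref{l-bounds} (a). So, up to exponentially small errors,
\[
GF=G_{00}\Phi(s^d)\quad\text{equals}\quad\int_0^1x^p\eta_0(x)\,dx\int_0^1(1-x')^ry_0(x')\,dx'.
\]
By Lemma \ref{l-bounds} (c), this product differs from $f\tilde f$ by an exponentially small amount.
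\end{proof}

\subsection{Nonvanishing}

\begin{prop}\label{p-nonzero}
None of $\Delta$, $N$, and $H$ vanishes identically.
\end{prop}

\begin{proof}
Fix $\theta=-\pi/2-\delta$ and let $|s|\to0$. In the variable $X=hx$, where $h=|s|^{d/M}$, the equation for $\eta$ becomes
\[
(-1)^d\eta^{(d)}=e^{\ii d\theta}X^p(h-X)^r\eta .
\]
The direction $\varphi_j=-\theta-2j\delta$ is strictly admissible for $\eta_j$. On the ray $\arg\xi=\varphi_j$, use the parameter $\tau=\zeta^js\xi>0$. By \eqref{e-q}, for $\tau$ beyond a fixed constant and for small $s$, the kernel $E\,d\xi$ in \eqref{e-volterra} is uniformly $O(\tau^{-2})\,d\tau$ and converges pointwise. The point with parameter $\tau$ tends to $X=e^{\ii\alpha_j}(M\tau/d)^{d/M}$, where $\alpha_j=(d\varphi_j+r\pi)/M$.

By dominated convergence, a nonzero scalar multiple of $\eta_j$ converges with its derivatives on this ray, and hence locally uniformly for $X\in\CC$. The limit is $\psi(e^{-\ii\alpha_j}X)$, where $\psi$ is the solution of $(-1)^d\psi^{(d)}(t)=t^{p+r}\psi(t)$ satisfying
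\begin{equation}\label{e-psi}
(-1)^l\psi^{(l)}(t)\sim t^{(p+r)(2l-d+1)/(2d)}e^{-\tau},\qquad\tau=\tfrac dMt^{M/d},
\end{equation}
for $0\le l<d$ as $t\to+\infty$. This solution is unique by the argument of Lemma \ref{l-rec}. In the same way, a scalar multiple of $y_j$ tends to $\psi(e^{-\ii\beta_j}X)$, where $\beta_j=(d\varphi_j+p\pi)/M-\pi$.

We need two properties of $\psi$. First, the functions $(-1)^l\psi^{(l)}$ with $l<d$ are positive for large $t$, and they all decrease wherever they are all positive and $t>0$. So they are positive on $[0,\infty)$. By dominated convergence again, a scalar multiple of $f$ tends to $\int_0^\infty t^p\psi(t)\,dt>0$. The same argument applies to $\tilde f$, so $H\ne0$.

Second, Gronwall's inequality applied to \eqref{e-system} gives $|\psi^{(l)}|\le e^{(1+o(1))|\tau|}$ in all directions, because $C$ is unitary. As a function of $\tau$, each $\psi^{(l)}$ thus has indicator at most $1$ everywhere, and equal to $-1$ in direction $0$. Trigonometric convexity between the directions $0$ and $\pm(\pi-\eps)$, with $\eps\to0$, bounds the indicator in direction $\vartheta\in(-\pi,\pi)$ by $-\cos\vartheta$. Hence $\psi^{(l)}(t)\to0$ along every ray with $|\arg t|<d\pi/(2M)$.

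Now let $\Pi(\rho)\coloneqq\sum_{l=0}^{d-1}(-\rho)^l\psi^{(l)}(0)\psi^{(d-1-l)}(0)$, which is a nonzero polynomial. At $X=0$,
\[
\bigl[\psi(e^{-\ii\alpha}X),\psi(e^{-\ii\beta}X)\bigr]=e^{-\ii(d-1)\beta}\,\Pi\bigl(e^{-\ii(\alpha-\beta)}\bigr).
\]
Take $\alpha=-\beta=n\pi/(2M)$ with $n\in\mathcal Z\coloneqq\{2-d,4-d,\dots,d-2\}$. Since $e^{2\ii M\alpha}=(-1)^d$, the two functions solve adjoint equations and their bracket is constant. Both decay as $X\to+\infty$, so the bracket is $0$. This accounts for all $d-1$ roots of $\Pi$. Consequently $|\Pi(e^{-\ii k\pi/M})|$ is a positive constant times
\[
S(k)\coloneqq\prod_{n\in\mathcal Z}\sin\frac{(k-n)\pi}{2M}\qquad(d\le k\le2M-d).
\]
On this interval $S$ is positive and strictly log-concave. Finally,
\[
\alpha_i-\beta_j=\bigl(k_0+2(j-i)\bigr)\pi/M,\qquad k_0=d+2r,
\]
and $k_0\pm2$ lie in $[d,2M-d]$ precisely because $p,r\ge1$. From $S(k_0)^2>S(k_0+2)S(k_0-2)>0$ we conclude that $|G_{00}G_{11}|>|G_{01}G_{10}|>0$ for small $s$ on our ray. Thus $\Delta\ne0$ and $N\ne0$.
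\end{proof}

\begin{proof}[Proof of Theorem \ref{t-phi}]
Propositions \ref{p-member}--\ref{p-nonzero} verify the hypotheses of Corollary \ref{c-crit}. So $e^{-Ls}\Phi(s^d)$ is D-transcendental, and therefore so is $\Phi$.
\end{proof}

\section{Applying the cluster method}\label{s-cluster}

\subsection{Clusters}

A \textit{$\sigma$-cluster} is a permutation together with a nonempty set of marked occurrences of $\sigma$, such that the marked occurrences cover all the letters and each one shares a letter with the next. Let $c_\sigma(n,k)$ be the number of $\sigma$-clusters of length $n$ with $k$ marked occurrences, and let $R_\sigma(t,z)\coloneqq\sum_{n,k}c_\sigma(n,k)t^kz^n/n!$.

\begin{thm}[Cluster method \cite{GJ,EN12}]\label{t-gj}
We have $\omega_\sigma(u,z)=1-z-R_\sigma(u-1,z)$.
\end{thm}

We will compute $R_\sigma$ through volumes: the points of $[0,z]^n$ whose coordinates are in a given relative order form a set of volume $z^n/n!$. We also need two general facts.

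\begin{lem}\label{l-facts}
\begin{enumerate}
\item[\normalfont(a)] If $F\in\CC[\eps][[z]]$ is D-algebraic, then so is its specialization at any $\eps_0\in\CC$.
\item[\normalfont(b)] If $A(g_0,\dots,g_n)$ is a D-finite power series in several variables, then its integral over the simplex $\{g_i\ge0,\ \sum_ig_i=z\}$ is D-finite in $z$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), divide an equation for $F$ by the largest possible power of $\eps-\eps_0$, and then set $\eps=\eps_0$. The integral in (b) is obtained by multiplying the coefficient of $\prod_ig_i^{k_i}$ by $\prod_ik_i!/(n+\sum_ik_i)!$, setting every $g_i$ equal to $z$, and multiplying by $z^n$. Hadamard products and such substitutions preserve D-finiteness \cite{Lipshitz}.
\end{proof}

\subsection{The longest clusters}

Complementation does not change $P_\sigma$, so assume that $\sigma_1<\sigma_m$. Put
\[
p=\sigma_1-1,\qquad d=\sigma_m-\sigma_1,\qquad r=m-\sigma_m,
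\]
so that $M=m-1$. Then $\sigma$ is generic exactly when $p,r\ge1$ and $d\ge2$. A cluster with $k$ marked occurrences has length at most $Mk+1$, with equality when successive marked occurrences share a single letter. Let
\[
S_\sigma(z)\coloneqq\sum_{k\ge1}c_\sigma(Mk+1,k)\frac{z^{Mk+1}}{(Mk+1)!}.
\]
Dwyer and Elizalde \cite{DE} isolated these clusters in their study of Wilf equivalence. The integral \eqref{e-volume} below, as well as the substitution $\xi$ on $[0,1]$, were used by Lee and Sah \cite{LS} to estimate their number.

\begin{prop}\label{p-volume}
We have $S_\sigma(z)=z\lambda\,\Phi(\lambda)$, where $\lambda=z^M/(p!\,r!)$.
\end{prop}

\begin{proof}
Let $x_{i-1}$ and $x_i$ be the first and last entries of the $i$th marked occurrence. Its other entries belong to no other marked occurrence, and their relative order is prescribed. There are $p$ of them below $x_{i-1}$, $d-1$ between $x_{i-1}$ and $x_i$, and $r$ above $x_i$. Hence
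\begin{equation}\label{e-volume}
\frac{c_\sigma(Mk+1,k)}{(Mk+1)!}=\int_{0<x_0<\dots<x_k<1}\prod_{i=1}^k\frac{x_{i-1}^p}{p!}\frac{(x_i-x_{i-1})^{d-1}}{(d-1)!}\frac{(1-x_i)^r}{r!}\,dx_0\cdots dx_k.
\end{equation}
On the other hand, Picard iteration gives
\[
K_\lambda(x',x)=\sum_{k\ge1}\lambda^{k-1}\int_{x=x_0<\dots<x_k=x'}\prod_{i=1}^k\frac{(x_i-x_{i-1})^{d-1}}{(d-1)!}\prod_{i=1}^{k-1}w(x_i)\,dx_i .
\]
Comparing the two formulas proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
If $P_\sigma(u,z)$ were D-algebraic, then by Theorem \ref{t-gj} so would be
\[
\eps R_\sigma(\eps^M,z/\eps)=\sum_{n,k}c_\sigma(n,k)\,\eps^{Mk+1-n}\frac{z^n}{n!}\in\CC[\eps][[z]].
\]
By Lemma \ref{l-facts} (a), its value $S_\sigma(z)$ at $\eps=0$ would be D-algebraic. This contradicts Proposition \ref{p-volume} and Theorem \ref{t-phi}.
\end{proof}

The specialization argument also shows that, for generic $\sigma$, the series $P_\sigma(u,z)$ remains D-transcendental when it is refined by any further statistic, such as the inverse descent and inverse peak numbers studied in \cite{ETZ}.

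\begin{proof}[Proof of Theorem \ref{t-nonover}]
When $\sigma$ is non-overlapping, we have $R_\sigma(\eps^M,z)=\eps^{-1}S_\sigma(\eps z)$. Taking $\eps^M=u_0-1\ne0$, the generic case follows from Proposition \ref{p-volume} and Theorem \ref{t-phi}. In the other cases it suffices to show that $S_\sigma$ is D-finite.

If $r=0$, integrating $x_0,x_1,\dots$ in turn evaluates \eqref{e-volume} as
\[
\frac1{p!^k(Mk+1)}\prod_{i=1}^k\frac{(Mi-d)!}{(Mi)!}.
\]
The ratio of successive terms is rational in $k$, so $S_\sigma$ is D-finite. The case $p=0$ follows by the substitution $x\mapsto1-x$. If $d=1$, then $K_\lambda(x',x)=\exp(\lambda\int_x^{x'}w)$, so
\[
S_\sigma(z)=\iint_{0<X<X'<z}\frac{X^p(z-X')^r}{p!\,r!}\exp\Bigl(\int_X^{X'}\frac{t^p(z-t)^r}{p!\,r!}\,dt\Bigr)dX\,dX'.
\]
The integrand is a polynomial times the exponential of a polynomial in $X$, $X'-X$, and $z-X'$. Thus Lemma \ref{l-facts} (b) applies.
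\end{proof}

\section{Patterns of length four}\label{s-four}

Up to symmetry, the patterns of length four other than $1423$, $2143$, and $2413$ are $1234$, $1243$, $1324$, $1342$, and $1432$. For these, Elizalde and Noy \cite{EN03,EN12} found linear differential equations for $\omega_\sigma(u,z)$. By Lemma \ref{l-facts} (a), Theorem \ref{t-four} therefore follows from Propositions \ref{p-2143}, \ref{p-1423}, and \ref{p-2413} below.

For each of the three remaining patterns, successive marked occurrences share one or two letters. A \textit{block} of a cluster is a maximal run of marked occurrences in which each shares two letters with the next.

\subsection{The pattern 2143}\label{s-2143}

\begin{prop}\label{p-2143}
The series $P_{2143}(0,z)$ is D-transcendental.
\end{prop}

\begin{proof}
A block of $n$ occurrences has the shape $2143\cdots(2n+2)(2n+1)$. If its first and last entries are $X<X'$ in $[0,z]$, then the other entries contribute the volume $X(X'-X)^{2n-2}(z-X')/(2n-2)!$. Summing with the sign $(-1)^n$ gives $-X\cos(X'-X)(z-X')$. Let $s=-z^3$ and $v=x(1-x)$, and let $U(x',x)$ be the transition matrix of
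\[
\mathbf y'=A\mathbf y,\qquad A=\begin{pmatrix}sv&\ii z\\ \ii z&0\end{pmatrix}.
\]
Without the entry $sv$, we would have $U_{11}=\cos(z(x'-x))$. Expanding in that entry and rescaling $X=zx$, we obtain
\[
R_{2143}(-1,z)=-z^4\,\Psi,\qquad\Psi\coloneqq\iint_{0\le x\le x'\le1}x\,U_{11}(x',x)\,(1-x')\,dx\,dx'.
\]

We follow Section \ref{s-ode} with $p=r=d=2$, so that $\delta=\pi/2$ and $\xi=x^2/2-x^3/3$, and we take $z=(e^{\ii\pi}s)^{1/3}$. The adjoint system $\veta'=-A\veta$ has the form \eqref{e-system}, with
\[
C=\diag(1,0),\qquad q=1/v,\qquad B=-\ii z\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Lemma \ref{l-rec} gives solutions $\veta_0$ and $\veta_1$ with $e^{s\xi}\veta_0\to(1,0)$ for $\theta_0=0$, and $\veta_1\to(0,1)$ for $\theta_0=-\pi$. Put $\mathbf y_j(x)=\veta_j(1-x)$ and $G_{ij}=\veta_i\cdot\mathbf y_j$. Let $\eta_0$ be the first component of $\veta_0$, and put $f=\tilde f=\int_0^\infty x\eta_0\,dx$.

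Define the functions \eqref{e-data} with the eigenvalue $\zeta$ replaced by $0$. Then $\gamma=L$, and $e^{\gamma s}$ is exponentially small on the ray $\theta=-\pi\in I\cap J$. The proofs of Lemma \ref{l-bounds} and Propositions \ref{p-member} and \ref{p-compare} use only Lemmas \ref{l-path} and \ref{l-rec}, the bound $O(|s|)$ on the matrix of the system, and \eqref{e-prop}. Here \eqref{e-prop} holds because $A=svC+O(|s|^{1/3})$. So these three results hold with $\Psi$ in place of $\Phi(s^d)$, and it remains to prove that $\Delta$, $N$, and $H$ are nonzero. Liouville's formula gives $\det(\veta_0,\veta_1)=e^{-s\xi}$, so $\Delta=1$. By symmetry, $N=G_{01}^2$ and $H=f^2$.

Take $\theta=-\pi$, so that $z>0$. Let $\Gamma$ be the curve $x=a+\ii\sqrt{3a(a-1)}$, where $a$ decreases from $0$ to $-\infty$. Along $\Gamma$, both $\Im x$ and the real number $\tau=-\xi$ increase from $0$ to $\infty$, and the tails of $\Gamma$ are $\pi$-paths. Writing $\veta_0=(e^{-s\xi}\chi_1,\chi_2)$, we have
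\begin{equation}\label{e-chi}
\chi_1'=-\ii ze^{s\xi}\chi_2,\qquad\chi_2'=-\ii ze^{-s\xi}\chi_1,\qquad(\chi_1,\chi_2)\to(1,0)\text{ along }\Gamma.
\end{equation}
Hence $d\Re(\bar\chi_1\chi_2)=z\bigl(e^{s\xi}|\chi_2|^2+e^{-s\xi}|\chi_1|^2\bigr)\,d\Im x$ is positive along $\Gamma$, so $\Re(\bar\chi_1\chi_2)<0$ at $x=0$. Next, exchange the two components of $e^{s(L-\xi(x))}\,\overline{\veta_0(1-\bar x)}$. The result solves the adjoint system and tends to $(0,1)$ along the mirror image of $\Gamma$, whose tails are $0$-paths. It therefore equals $\veta_1$. Thus
\[
G_{01}=\veta_0(0)\cdot\veta_1(1)=2\Re\bigl(\overline{\chi_1(0)}\chi_2(0)\bigr)\ne0.
\]

Finally, integrating \eqref{e-chi} twice gives $\sup_\Gamma|\chi_1-1|\le\kappa\sup_\Gamma|\chi_1|$, where
\[
\kappa=z^2\iint_{0<\tau<\tau'}\frac{e^{-z^3(\tau'-\tau)}}{|v(x(\tau))\,v(x(\tau'))|}\,d\tau\,d\tau'.
\]
On $\Gamma$, the function $|v|$ is comparable to $\tau^{1/2}$ near $0$ and to $\tau^{2/3}$ near $\infty$, so $1/v\in L^{8/5}(d\tau)$. Young's convolution inequality gives $\kappa=O(z^2\|e^{-z^3\tau}\|_{4/3})=O(z^{-1/4})$. So $\chi_1\to1$ uniformly as $z\to\infty$, and
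\[
f=-\int_0^\infty e^{-z^3\tau}\frac{\chi_1}{1-x}\,d\tau\sim-z^{-3}.
\]
Corollary \ref{c-crit} now shows that $\Psi$ is D-transcendental.
\end{proof}

\subsection{The pattern 1423}

Let $g(s)=s+1/s$, and let $g^n$ be its $n$th iterate. By \cite[Equation (18)]{EN12} and \cite[Section 2.1]{BCG}, we have $\omega_{1423}(0,z)=2-E(z)$, where $E(z)=\sum_ka_kz^k/k!$ and, as formal series,
\[
\sum_{k\ge0}a_ks^{-k}=\sum_{n\ge0}T_n(s),\qquad T_n(s)\coloneqq\prod_{i=0}^{n-1}\frac1{1+g^i(s)}.
\]
Let $\PP$ be the set of $\rho\in\CC$ such that $g^n(\rho)=-1$ for some $n\ge0$, and let $\PP_\eps$ consist of those with $\Re\rho\le-\eps$. These points correspond to the poles found in \cite{BCG}. We turn them into an asymptotic Dirichlet series for $E$, and then argue in the spirit of Ostrowski \cite{Ostrowski}.

\begin{lem}\label{l-dirichlet}
There are nonzero constants $c_\rho$ such that, for each $\eps>0$, the set $\PP_\eps$ is finite and
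\[
E(-x)=\sum_{\rho\in\PP_\eps}c_\rho e^{-\rho x}+O(e^{\eps x})\qquad(x\to+\infty).
\]
Every derivative of the error term is also $O(e^{\eps x})$.
\end{lem}

\begin{proof}
We have $\Re g(s)=(1+|s|^{-2})\Re s$ and $|s|^2\le|g(s)|^2+2$. In particular, $\PP$ lies in the open left half-plane. If $\Re s\le-\eps$ and $|g^n(s)|\le3$, then
\[
3\ge\eps\prod_{i=1}^n\Bigl(1+\frac1{9+2i}\Bigr),
\]
which bounds $n$ in terms of $\eps$. Hence $\PP_\eps$ is finite, and $|T_{n+1}|\le|T_n|/2$ on $\Re s\le-\eps$ for large $n$. So $\sum_nT_n$ converges to a meromorphic function $T$ on the left half-plane.

Let $g^n(\rho)=-1$. The orbits of the critical points $\pm1$ never return to $-1$, so $\rho$ is a simple pole of $T_{n+1}$ and is not a pole of $T_0,\dots,T_n$. We have $T=T_0+\dots+T_n+T_{n+1}\cdot(T\circ g^{n+1})$, and the alternating series $T(-2)=1-1+\frac23-\frac{20}{57}+\cdots$ is positive. Thus $T(s)/s$ has a simple pole at $\rho$. Let $c_\rho\ne0$ be its residue.

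Let $E_n(z)$ be the sum of the residues of $T_n(s)e^{sz}/s$ in $\CC$. As series in $1/s$, the function $1/g^i(s)$ is majorized by $1/(s-i)$, so $T_n$ is majorized by $1/((s-1)\cdots(s-n))$. Hence $E_n$ is majorized by $(e^z-1)^n/n!$, and $E=\sum_nE_n$ locally uniformly on $\CC$.

Fix $k\ge0$, and choose $\eps'\in(0,\eps)$ with $\PP_{\eps'}=\PP_\eps$. For $n>k$ and $x>0$, the residues of $s^{k-1}T_n(s)e^{-sx}$ outside $\PP_\eps$ add up to an integral over the line $\Re s=-\eps'$. On this line $\sum_{n>k}|s^{k-1}T_n(s)|=O(|s|^{-2})$, so these residues contribute $O(e^{\eps x})$ to $E^{(k)}(-x)$ in total. So do the finitely many residues outside $\PP_\eps$ with $n\le k$. The residues in $\PP_\eps$ give the stated main term.
\end{proof}

\begin{prop}\label{p-1423}
The series $P_{1423}(0,z)$ is D-transcendental.
\end{prop}

\begin{proof}
The set $\PP$ is an infinite set of algebraic numbers. Their logarithmic heights $h$ are bounded, since $h(g(\rho))\ge2h(\rho)-O(1)$. By Northcott's theorem, a number field has only finitely many elements of bounded height (see \cite[Chapter 3]{Silverman} for both facts). So $\PP$ spans an infinite-dimensional space over $\QQ$.

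For a finite sum $F=\sum_\rho b_\rho e^{-\rho x}$, let $\deg F$ be the largest value of $-\Re\rho$ with $b_\rho\ne0$, and let $\deg0=-\infty$. Degrees add under multiplication. A $\QQ$-linear map $\chi\colon\CC\to\CC$ defines a derivation $\partial_\chi e^{-\rho x}=\chi(\rho)e^{-\rho x}$, which commutes with $d/dx$ and does not raise degrees.

Suppose that $E$ is D-algebraic. Then its derivatives are algebraically dependent over $\CC$, so $Q(E(-x))=0$ for some $Q\ne0$ with constant coefficients, say of order $k$. List $\PP$ in increasing lexicographic order of real and imaginary parts. Choose distinct $\rho_0,\dots,\rho_k\in\PP$, each outside the $\QQ$-span of its predecessors in the list. Choose $\chi_j$ vanishing on the predecessors of $\rho_j$, with $\chi_j(\rho_j)=1$. Let $0<\eps<a\coloneqq\min_j(-\Re\rho_j)$, and put $F=\sum_{\rho\in\PP_\eps}c_\rho e^{-\rho x}$.

The entries in row $j$ of the matrix $(\partial_{\chi_j}F^{(i)})_{0\le j,i\le k}$ have degree $-\Re\rho_j$. Its determinant has degree $-\sum_j\Re\rho_j$, because the lexicographically first coefficient is a nonzero multiple of a Vandermonde determinant. Write $Q_i$ for the partial derivatives of $Q$. Applying Cramer's rule to
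\[
\partial_{\chi_j}\bigl(Q(F)\bigr)=\sum_{i=0}^kQ_i(F)\,\partial_{\chi_j}F^{(i)}\qquad(0\le j\le k)
\]
gives $\deg Q_i(F)\le\deg Q(F)-a$. This holds for every polynomial in place of $Q$. So each partial derivative of $Q$ of order $n$, evaluated at $F$, has degree at most $\deg Q(F)-na$. One of these is a nonzero constant, so $Q(F)\ne0$. Taylor's formula and Lemma \ref{l-dirichlet} now give
\[
0=Q(E(-x))=Q(F)+O\bigl(e^{(\deg Q(F)-a+\eps)x}\bigr).
\]
This is impossible, since a nonzero trigonometric sum does not tend to $0$.
\end{proof}

\subsection{The pattern 2413}

For the last pattern we examine the coefficients of an expansion in a parameter, much as Rechnitzer \cite{Rechnitzer} did to rule out D-finiteness for self-avoiding polygons.

\begin{lem}\label{l-types}
Let $F_1,F_2,\dots$ be entire D-finite exponential generating functions of sequences of nonnegative integers, with $\log F_j(z)\sim\tau_jz$ as $z\to+\infty$. If $\sum_j\eps^jF_j(z)$ is D-algebraic, then the $\tau_j$ span a finite-dimensional space over $\QQ$.
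\end{lem}

\begin{proof}
The Laplace transform $\hat F_j(s)$ is a convergent D-finite series in $1/s$ with integer coefficients. By theorems of Chudnovsky and Katz \cite[Section 3]{Andre}, such a series satisfies a linear equation with only regular singular points, including at $\infty$. In the formula $F_j(z)=\frac1{2\pi\ii}\oint\hat F_j(s)e^{sz}ds$ we may therefore deform the circle into loops around parallel half-lines, one issuing from each finite singular point $c$. For a small $\kappa>0$, the direction of the half-lines can vary in $(\pi-\kappa,\pi)$ without meeting another singular point. The loops can be arbitrarily thin. Thus
\[
F_j=\sum_ce^{cz}F_{j,c},\qquad F_{j,c}\in\OO\bigl((-\pi/2,\pi/2+\kappa)\bigr).
\]
Finite sums of this form make up a differential ring. By Lemma \ref{l-pl} (b), each has a well-defined \textit{support}, namely the set of $c$ with nonzero coefficient. Since $|F_j(z)|\le F_j(|z|)$, the same lemma shows that $\tau_j$ is the largest real part in the support of $F_j$.

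Let $Q$ be an equation of least total degree for $\sum_j\eps^jF_j$. Its linearization at this solution is nonzero. Write it as $\eps^n\mathcal L+O(\eps^{n+1})$, where $\mathcal L\ne0$ is a linear differential operator whose coefficients are differential polynomials in $z,F_1,\dots,F_n$. For $j>n$, the coefficient of $\eps^{j+n}$ in the equation expresses $\mathcal LF_j$ as a differential polynomial in $z,F_1,\dots,F_{j-1}$.

Let $\Lambda_j$ be the additive group generated by the supports of $F_1,\dots,F_{j-1}$, and let $F_j^\circ$ be the part of $F_j$ supported outside $\Lambda_j$. It follows that $\mathcal LF_j^\circ=0$ for $j>n$. The $F_j^\circ$ have disjoint supports and $\ker\mathcal L$ is finite-dimensional, so $F_j^\circ=0$ for large $j$. Hence all the supports lie in one finitely generated group.
\end{proof}

\begin{prop}\label{p-2413}
The series $P_{2413}(u,z)$ is D-transcendental.
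\end{prop}

\begin{proof}
Let $F_j$ be the exponential generating function for clusters with $j$ blocks. With $k$ marked occurrences, such a cluster has length $2k+j+1$, so $R_{2413}(\eps^{-2},\eps z)=\eps\sum_j\eps^jF_j(z)$. We apply Lemma \ref{l-types}.

A block of $n$ occurrences has entries $a_0b_0a_1b_1\cdots a_nb_n$ with $a_i<a_{i-1}<b_i<b_{i-1}$. Let $V_n(X,X')$ be the volume of its inner entries when $a_0=X$ and $b_n=X'$. Then
\[
F_j(z)=\int_{[0,z]^{j+1}}\prod_{i=1}^j\Bigl(\sum_{n\ge1}V_n(X_{i-1},X_i)\Bigr)dX_0\cdots dX_j.
\]
We have $V_n\le X^n(z-X')^n/n!^2$, with equality if $X<X'$. If $X>X'$, let $k$ of the $a_i$ lie below $X'$ and let $l$ of the $b_i$ lie above $X$. The entries in between obey a ballot condition, and the reflection principle gives
\[
V_n=\sum_{2\le k,l\le n}\frac{X'^k}{k!}\frac{(z-X)^l}{l!}\frac{(X-X')^{2n-k-l}}{(2n-k-l)!}\left[\binom{2n-k-l}{n-k}-\binom{2n-k-l}{n-1}\right].
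\]
In both cases $\sum_nV_n$ is a series of proper hypergeometric terms, so it is D-finite \cite{WZ,Lipshitz}. Splitting the cube according to the order of the $X_i$ and applying Lemma \ref{l-facts} (b), we see that $F_j$ is D-finite.

Let $X=zx$ and $X'=zx'$. The ratio of $V_n$ to its upper bound is the probability that sorted uniform samples of size $n$ from $[0,x]$ and $[x',1]$ satisfy the conditions $a_{i-1}<b_i$. Sample quantiles converge uniformly, so this probability tends to $1$, locally uniformly for $(x,x')\in(0,1)^2$. It follows that $\log F_j(z)\sim\tau_jz$, where
\[
\tau_j=\max_{x_0,\dots,x_j\in[0,1]}\ \sum_{i=1}^j2\sqrt{x_{i-1}(1-x_i)}.
\]
Let $j$ be even and $\kappa=\sqrt{j/(j+2)}$. The $i$th term is at most $\kappa x_{i-1}+(1-x_i)/\kappa$ for odd $i$, and at most $x_{i-1}/\kappa+\kappa(1-x_i)$ for even $i$. These bounds telescope to give $\tau_j\le\kappa+\frac j2(\kappa+1/\kappa)=\sqrt{j(j+2)}$. Equality holds for $x_{2i}=1-2i/j$ and $x_{2i-1}=2i/(j+2)$.

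For every prime $\ell$ we thus have $\tau_{2\ell}=2\sqrt{\ell(\ell+1)}$, and $\ell$ divides the squarefree part of $\ell(\ell+1)$. These numbers span an infinite-dimensional space over $\QQ$, which completes the proof.
\end{proof}

\section{Future directions of research}\label{s-future}

\subsection{Avoidance of overlapping patterns}

The proofs of Theorem \ref{t-main} and Proposition \ref{p-2413} use the variable $u$ in an essential way, and they do not decide what happens at $u=0$ for overlapping patterns. In particular, it is still open whether $\omega_{2413}(0,z)$ is D-finite. Theorems \ref{t-nonover} and \ref{t-four} suggest the following.

\begin{conjecture}
If $\sigma$ is generic or $\sigma=2413$, then $P_\sigma(0,z)$ is D-transcendental.
\end{conjecture}

\subsection{Non-generic patterns}

The patterns of length at least five for which the nature of $P_\sigma(u,z)$ remains undecided are all overlapping and non-generic. Both behaviors already occur among such patterns in length four, as $1324$ and $1423$ show.

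\begin{problem}
Characterize the overlapping non-generic patterns $\sigma$ for which $P_\sigma(u,z)$ is D-algebraic. Is $\omega_\sigma(u,z)$ D-finite whenever it is D-algebraic?
\end{problem}

\end{document}
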